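\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof that a Cayley graph for $F_2\times F_2$\\
is not minimally almost convex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elvey Price found a Cayley graph for $F_2\times F_2$ which is not minimally
almost convex (MAC), and deduced that every property between the
falsification by fellow traveller property (FFTP) and MAC depends on the
generating set. We give a short proof of his theorem, using only free
reduction and a count of letters. The same count gives a short proof of his
second theorem, that this graph lacks the loop shortening property.
\end{abstract}

\section{Introduction}

Two Cayley graphs for the same group are quasi-isometric, but their balls
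can have very different shapes. The group
\[G=F(x,y)\times F(c,t)\]
is an extreme example. With the standard generating set $S_1=\{x,y,c,t\}$ it
satisfies FFTP, and hence all of the usual almost convexity conditions.
Replacing $x$ and $y$ by $a=xc^{-1}$ and $b=yc^{-1}$ gives the generating
set $S_2=\{a,b,c,t\}$ and the presentation
\[(G,S_2)=\langle a,b,c,t\mid ac=ca,\ bc=cb,\ act=tac,\ bct=tbc\rangle.\]
The main theorem of Elvey Price \cite{EP} is that $(G,S_2)$ fails even the
weakest of these conditions, MAC. We reprove this in Section~\ref{sec:mac},
with the same sharp bound at the same radii. In Section~\ref{sec:lsp} we
reprove his theorem that $(G,S_2)$ fails the loop shortening property.

The proof in \cite{EP}, which is the only earlier one we know, treats $G$ as
an HNN extension of $F_2\times\mathbb{Z}$. It describes the associated
subgroup, locates a $t$-edge on a path by means of Britton's Lemma,
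establishes two exact formulas for word length, and then estimates the
distance to that edge. We work in the two free factors instead. Locating the
edge then amounts to the fact that a path in a tree visits every vertex
between its ends. The length formulas and the estimate are replaced by one
inequality, Lemma~\ref{lem:count}, which we apply twice.

The generating set, the pair of vertices and the loop used below are all
taken from \cite{EP}, as is the plan of examining where a path crosses a
$t$-edge. Bounding word length by counting letters in the free factors is
not a new idea either: Elder used it to show that a Cayley graph for
Stallings' group is not almost convex \cite[Section~6]{Elder}. Elder and
Hermiller later showed that Stallings' group has a Cayley graph which is not
MAC \cite{EH}. Dependence on the generating set was first shown for almost
convexity by Thiel \cite{Thiel}, and for FFTP by Neumann and Shapiro
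\cite{NS}. More recently, Hoda and Riley \cite{HR} used a similar generating
set for $F_2\times F_2$, together with van Kampen diagrams, to show such
dependence for the strong shortcut property.

\section{The word metric and almost convexity}

We give each edge of a Cayley graph length $1$ and write $d$ for the path
metric. For group elements we put $|g|=d(1,g)$, so that
$d(g,h)=|g^{-1}h|$. Let $B(r)$ be the closed ball of radius $r$ about $1$.
Any path between vertices contains an edge path which has the same ends and
is no longer, so we consider only edge paths.

\begin{defn}
A group with a finite generating set is \emph{minimally almost convex} (MAC)
if, for all sufficiently large integers $r$, any two vertices $u,v$ with
$|u|=|v|=r$ and $d(u,v)\le2$ are joined inside $B(r)$ by a path of length at
most $2r-1$.
\end{defn}

A path of length $2r$ always exists, since one can travel through $1$.
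Replacing $2r-1$ by $2r-2$, by a sublinear function of $r$, or by a constant
gives respectively the condition M$'$AC, Po\'enaru's condition $P(2)$, and
Cannon's almost convexity (AC) \cite{Cannon}. Each of these implies the ones
before it. The conditions MAC and M$'$AC are due to Kapovich \cite{Kap}.

\section{The pair $(G,S_2)$ is not MAC}\label{sec:mac}

All distances in $G$ are now measured with respect to $S_2$. We write
elements of $G$ as pairs, so that the generators are
\[a=(x,c^{-1}),\qquad b=(y,c^{-1}),\qquad c=(1,c),\qquad t=(1,t).\]
Along an edge, each coordinate either stays fixed or moves along one edge of
the Cayley tree of its free factor. We identify elements of $F(x,y)$ with
freely reduced words, and we call the letters $x$ and $y$ \emph{positive}.

\begin{lemma}\label{lem:count}
If $w\in F(x,y)$ contains at least $n$ positive letters, then
$|(w,t)|\ge 2n+1$.
\end{lemma}

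\begin{proof}
Take any word over $S_2^{\pm1}$ representing $(w,t)$. To produce the
positive letters of $w$, it must contain at least $n$ letters from
$\{a,b\}$. Each of these contributes $c^{-1}$ to the second coordinate,
where the exponent sum of $c$ is zero. So the word also contains at least
$n$ letters which contribute $c$, that is, letters from
$\{a^{-1},b^{-1},c\}$. Finally, it contains the letter $t$.
\end{proof}

\begin{thm}[Elvey Price]\label{thm:mac}
For each $n\ge1$, the vertices $u=a^nb^{-n}$ and $v=ta^nb^{1-n}$ satisfy
$|u|=|v|=2n$ and $d(u,v)\le2$, and every path from $u$ to $v$ in $B(2n)$ has
length at least $4n$. Hence $(G,S_2)$ is not MAC.
\end{thm}

\begin{proof}
In coordinates,
\[u=(x^ny^{-n},1)\qquad\text{and}\qquad v=(x^ny^{1-n},tc^{-1})=utb,\]
so $d(u,v)\le2$. Let $p$ be a path from $u$ to $v$ in $B(2n)$. Its second
coordinate travels from $1$ to $tc^{-1}$ in a tree, and so passes through
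$t$. Thus $p$ has a vertex $g=(w,t)$.

Since $|g|\le2n$, Lemma~\ref{lem:count} shows that $w$ does not begin with
$x^n$. Therefore $x^{-n}w$, once reduced, begins with $x^{-1}$, and so
$y^nx^{-n}w$ begins with $y^n$. Applying the lemma again,
\[d(u,g)=|(y^nx^{-n}w,t)|\ge2n+1.\]
It follows that $d(g,v)\ge d(u,g)-2\ge2n-1$, so $p$ has length at least
$4n$.

Lastly, the words defining $u$ and $v$ show that $|u|,|v|\le2n$. The path
along geodesics from $u$ to $1$ to $v$ therefore lies in $B(2n)$, so its
length $|u|+|v|$ is at least $4n$. Hence $|u|=|v|=2n$.
\end{proof}

\section{Loop shortening}\label{sec:lsp}

For a path $p$, let $p(j)$ be the vertex reached after $j$ steps, or the
final vertex if $p$ has fewer than $j$ steps. Two paths $p$ and $q$
\emph{$k$-fellow travel} if $d(p(j),q(j))<k$ for every $j\ge0$.

\begin{defn}
A group with a finite generating set has the \emph{loop shortening property}
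(LSP) if, for some positive integer $k$, every loop of positive length
$k$-fellow travels with a shorter loop. It has the \emph{basepoint} loop
shortening property (BLSP) if the shorter loop can always be taken to start
at the same vertex. It has FFTP if, for some $k$, every non-geodesic path
$k$-fellow travels with a shorter path having the same ends.
\end{defn}

Clearly FFTP implies BLSP, which implies LSP. Elder, who introduced both
loop shortening properties, proved that BLSP implies AC
\cite[Theorem~4.2]{Elder}.

It is well known that $(G,S_1)$ has FFTP. Indeed, a non-geodesic word over
$S_1^{\pm1}$ has a subword $szs^{-1}$, where $s$ is a letter from one factor
and $z$ is a possibly empty word in the letters of the other. Deleting $s$
and $s^{-1}$ gives a shorter path with the same ends, which $3$-fellow
travels with the original. As observed in \cite{EP}, Theorem~\ref{thm:mac}
therefore shows that each property in the chain
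\[\text{FFTP}\Rightarrow\text{BLSP}\Rightarrow\text{AC}\Rightarrow P(2)
\Rightarrow\text{M$'$AC}\Rightarrow\text{MAC}\]
depends on the generating set. The next theorem shows the same for LSP.

\begin{thm}[Elvey Price]
The pair $(G,S_2)$ does not have LSP.
\end{thm}

\begin{proof}
Fix $k\ge1$. The element $h=a^{2k}b^{-4k}a^{2k}=(x^{2k}y^{-4k}x^{2k},1)$
commutes with $t$, so the word $hth^{-1}t^{-1}$ labels a loop $\ell$ at $1$
of length $N=16k+2$. Suppose that a shorter loop $\ell'$ $k$-fellow travels
with $\ell$. Since $\ell'(N)=\ell'(0)$, we may follow both loops together
with time taken modulo $N$.

Consider the two arcs of $\ell$ of length $2k+1$ centred on its $t$-edges.
Their vertices, for $0\le j\le k$, are
\begin{align*}
A:&\quad (x^j,c^{-j})\ \text{ and }\ (x^j,tc^{-j}),\\
B:&\quad (x^{2k}y^{-4k}x^{2k-j},c^{j})\ \text{ and }\
         (x^{2k}y^{-4k}x^{2k-j},tc^{j}).
\end{align*}
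In the Cayley tree of $F(c,t)$, the second coordinates of the two ends of
either arc lie on opposite sides of the edge $\{1,t\}$, each at distance $k$
from it. So the second coordinate of $\ell'$ crosses this edge while $\ell$
traverses $A$, and again while $\ell$ traverses $B$. Hence $\ell'$ has
vertices $g_1=(w_1,t)$ and $g_2=(w_2,1)$, at distance less than $k$ from
vertices of $A$ and $B$ respectively.

Comparing first coordinates, $w_1$ has length less than $2k$, and
$w_2=x^{2k}y^{-4k}z$ for a reduced word $z$ beginning with $x$. In the
product
\[w_2^{-1}w_1=z^{-1}\cdot y^{4k}\cdot(x^{-2k}w_1),\]
the first factor ends with $x^{-1}$ and the last, once reduced, begins with
$x^{-1}$. So $y^{4k}$ survives free reduction, and Lemma~\ref{lem:count}
gives
\[d(g_2,g_1)=|(w_2^{-1}w_1,t)|\ge8k+1.\]
The loop $\ell'$ passes through both $g_1$ and $g_2$, so its length is at
least $16k+2=N$, a contradiction.
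\end{proof}

\end{document}
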